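\documentclass{article}
\usepackage[margin=1.5in]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Augmentation ideals and Picard groups of blocks with normal defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Livesey and Marchi showed that an invertible bimodule for a block with normal defect group $D$ has linear source, provided that the characteristic is odd or that $C_2$ is not a direct factor of the abelianisation of $D$. We give a short proof that covers both cases at once. It replaces their analysis of Ext groups by one commutator identity, read modulo the square of an ideal.
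\end{abstract}

\section{Introduction}

Fix a prime $p$ and a complete discrete valuation ring $\cO$ with uniformiser $\pi$, algebraically closed residue field $k$ of characteristic $p$ and field of fractions $K$ of characteristic zero. Let $b$ be a block algebra of $\cO H$, where $H$ is a finite group, and suppose that $K$ contains a primitive root of unity of order $|H|$.

The isomorphism classes of invertible $b$-$b$-bimodules, on which $\cO$ is understood to act centrally, form the Picard group $\Pic(b)$. Such a bimodule is an indecomposable $\cO(H\times H)$-module and so has a source. Following~\cite{bkl}, we write $\cE(b)$ for the subgroup of $\Pic(b)$ where the source is an endopermutation module, and $\cL(b)$ for the subgroup where it is linear, that is, of $\cO$-rank one.

Eisele~\cite{ei} proved that $\Pic(b)$ is finite, and it is natural to ask whether it coincides with $\cE(b)$. When the defect group is normal, $\cE(b)=\cL(b)$ by work of Linckelmann and Livesey~\cite[Theorem 1.5]{ll}. Livesey~\cite[Theorem 6.3]{li} obtained $\Pic(b)=\cL(b)$ when, in addition, the defect group and the inertial quotient are abelian. Our purpose is to give a simpler proof of the following theorem, which combines the two main results of Livesey and Marchi~\cite{lm}.

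\begin{thm*}[\ref{thm:main}]
Suppose that $b$ has a normal defect group $D$. If $p=2$, suppose also that $C_2$ is not a direct factor of the abelianisation of $D$. Then $\Pic(b)=\cL(b)$.
\end{thm*}

We keep the outline of~\cite{lm}: pass to a source algebra, show that a Morita auto-equivalence preserves the modules with trivial $D$-action up to a twist by a linear character, and finish with Weiss' criterion. This use of Weiss' criterion appears earlier in~\cite{el}; see also~\cite{bkl}. The middle step takes up most of~\cite{lm}. It is achieved there by reducing to abelian $D$, parametrising the irreducible characters, and studying the $\Ext^2$ groups between them by means of the K\"unneth formula, an induction on the inertial quotient and the connectedness of the Ext quiver.

We need none of these tools. Instead we transport the ideal $I$ generated by the elements $d-1$, for $d\in D$, along the equivalence. The resulting ideal $N$ determines a matrix representation of $D$, which we must show to be scalar. A commutator identity modulo $N^2$ forces it to be scalar modulo $p$ (modulo $4$ if $p=2$), and Minkowski's classical argument on matrices of finite order then makes it scalar.

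Two further ideas come from~\cite{lm}: to control the derived subgroup of $D$ through the characters of $p'$-degree, and to play torsion of the form $\cO/p^n\cO$ against the valuations of the numbers $1-\zeta$, for roots of unity $\zeta$. Our commutator calculation is akin to the one that describes derivations of skew group algebras (compare~\cite{fa}). Apart from textbook facts, we rely only on the structure of the source algebra and on Weiss' criterion, both of which are also used in~\cite{lm}.

Our notation is as follows. The derived subgroup of $D$ is $D'$ and its Frattini subgroup is $\Phi(D)$. We put ${}^gd=gdg^{-1}$ for group elements and reserve $[x,y]$ for the ring commutator $xy-yx$. The central idempotent belonging to an irreducible character $\chi$ is $e_\chi$. Ideals are two-sided and modules are finitely generated. Finally,
\begin{align*}
q:=\begin{cases}p&\text{if }p>2,\\ 4&\text{if }p=2.\end{cases}
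\end{align*}

In \S\ref{sec:aug} we determine the effect of an invertible bimodule on $I$, and in \S\ref{sec:main} we deduce the theorem.

\section{Augmentation ideals}\label{sec:aug}

Throughout this section we work in the following setting.

\begin{assumption}\label{ass}
\begin{enumerate}[(i)]
\item $G=D\rtimes E$ for a finite $p$-group $D$ and a finite $p'$-group $E$, the subgroup $Z:=C_E(D)$ is central in $E$, and $K$ contains a primitive root of unity of order $|G|$. We set $B:=\cO Ge_\varphi$, where $\varphi\in\Irr(Z)$.
\item $D/D'$ is a direct product of cyclic groups whose orders are divisible by $q$.
\end{enumerate}
\end{assumption}

We denote elements of $G$ and their images in $B$ by the same symbols. Let $T$ be a transversal for $Z$ in $E$ containing $1$, and let $\Delta$ be the augmentation ideal of $\cO D$. Then $T$ is a basis of $B$ over $\cO D$, and $B=S\oplus I$, where
\begin{align*}
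S:=\cO Ee_\varphi=\bigoplus_{g\in T}\cO g,\qquad I:=\Delta B=B\Delta=\bigoplus_{g\in T}\Delta g.
\end{align*}
Since $I$ is nilpotent modulo $\pi$ and $S/\pi S$ is semisimple, $J(B)=I+\pi B$. Also $I^2=\bigoplus_{g\in T}\Delta^2g$, and $d-1\mapsto 1\otimes dD'$ gives the usual isomorphism $\Delta/\Delta^2\simeq\cO\otimes_\ZZ D/D'$. Hence, by Assumption~\ref{ass}(ii),
\begin{align}\label{eq:torsion}
B/I^2\text{ is a direct sum of $\cO$-modules of the form }\cO\text{ or }\cO/p^n\cO\text{ with }q\mid p^n.
\end{align}

Fix an invertible $B$-$B$-bimodule $M$. We use three standard facts from Morita theory (see~\cite[\S18]{lam}). First, $M$ is a projective generator on each side. Secondly, both $X\mapsto XM$ and $X\mapsto MX$ are lattice isomorphisms from the ideals of $B$ to the sub-bimodules of $M$. Thirdly, there is an $\cO$-algebra automorphism $\sigma$ of the centre of $B$ such that $\sigma(z)m=mz$ for all central $z$ and all $m\in M$. By the second fact, there is a unique ideal $N$ of $B$ with
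\begin{align*}
NM=MI.
\end{align*}
We begin with three properties that $N$ inherits from $I$.

\begin{lem}\label{lem:N}
\begin{enumerate}[(i)]
\item $B=S\oplus N$.
\item If $t\in\cO\setminus q\cO$ and $y\in B$ satisfy $ty\in N^2$, then $y\in I^2+\pi B$.
\item $[c,d]\in N^2$ for all $c,d\in D$.
\end{enumerate}
\end{lem}

\begin{proof}
Both $J(B)M$ and $MJ(B)$ are the intersection of the maximal sub-bimodules of $M$. So $(N+\pi B)M=MJ(B)=J(B)M$, that is,
\begin{align}\label{eq:modpi}
N+\pi B=I+\pi B.
\end{align}
For $j=1,2$ we have $N^jM=MI^j$. As $M$ is a generator on the left, the $\cO$-module $B/N^j$ is a summand of a direct sum of copies of $M/N^jM=M/MI^j$. As $M$ is projective on the right, it follows that
\begin{align}\label{eq:summand}
B/N^j\text{ is an $\cO$-module summand of a direct sum of copies of }B/I^j.
\end{align}
\begin{enumerate}[(i)]
\item By (\ref{eq:summand}), $B/N$ is free over $\cO$. By (\ref{eq:modpi}), the natural map $S\to B/N$ is an isomorphism modulo $\pi$. It is therefore an isomorphism.

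\item In each of the cyclic modules in (\ref{eq:torsion}), an element killed by $t$ is divisible by $\pi$. This property passes to direct sums and summands, and so to $B/N^2$ by (\ref{eq:summand}). Thus $y\in N^2+\pi B$, and this ideal equals $I^2+\pi B$ by (\ref{eq:modpi}).

\item Let $f$ be the central idempotent $|D'|^{-1}\sum_{x\in D'}xe_\varphi$ of $K\otimes_\cO B$. It is the sum of the $e_\chi$ for those $\chi\in\Irr(B)$ with $D'\leq\ker\chi$. By the theorems of Clifford and It\^o~\cite[Theorems 6.2 and 6.15]{is}, these are exactly the $\chi\in\Irr(B)$ of $p'$-degree. Now the element
\begin{align*}
\frac{|D|}{p}\,e_\chi=\frac{\chi(1)}{p|E|}\sum_{x\in G}\chi(x^{-1})x\in KG
\end{align*}
lies in $B$ if and only if $p\mid\chi(1)$; for the forward implication, look at the coefficient of $1$. The $K$-linear extension of $\sigma$ permutes the $e_\chi$ and preserves the centre of $B$, so it fixes $f$. (This is a special case of the invariance of heights~\cite[Lemme 1.6]{br}.) Hence $fm=mf$ in $K\otimes_\cO M$ for all $m\in M$.

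Let $C:=\{y\in B\mid yf=0\}$. This is the ideal generated by the elements $x-1$ with $x\in D'$, so it contains every $[c,d]$ and is contained in $I^2$. Since $M$ is projective on each side,
\begin{align*}
CM=\{m\in M\mid fm=0\}=\{m\in M\mid mf=0\}=MC.
\end{align*}
Therefore $CM\subseteq MI^2=N^2M$, and so $C\subseteq N^2$.\qedhere
\end{enumerate}
\end{proof}

We can now show that $N$ is a twisted augmentation ideal.

\begin{prop}\label{prop:twist}
There is a homomorphism $\theta:D\to\cO^\times$ such that $d-\theta(d)\in N$ for all $d\in D$.
\end{prop}

\begin{proof}
Let $a:B\to S$ be the projection along $N$ given by Lemma~\ref{lem:N}(i). It is an algebra homomorphism and is the identity on $S$. For $c\in D$ write
\begin{align*}
a(c)=\sum_{g\in T}a_g(c)g,\qquad a_g(c)\in\cO.
\end{align*}
It suffices to prove that $a_g(c)=0$ whenever $g\neq1$, for then $\theta:=a_1$ is as required. Suppose otherwise, and choose $h\in T\setminus\{1\}$ and $d\in D$ such that $t:=a_h(d)\neq0$ has the least possible valuation. We may then write $a_g(c)=t\,s_g(c)$, with $s_g(c)\in\cO$, for all $c\in D$ and $g\in T\setminus\{1\}$. In particular $s_h(d)=1$.

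\medskip\noindent\emph{Step 1: $t\notin q\cO$.} This is Minkowski's argument. If $t\in q\cO$, then $a(d)=r+qw$ with $r\in\cO$ and $w\in S$. Left multiplication by $a(d)$ on $K\otimes_\cO S$ is diagonalisable, and its eigenvalues are roots of unity of $p$-power order. If $\lambda$ is one of them, then $(\lambda-r)/q$ is an eigenvalue of $w$ and so lies in $\cO$. Thus the ratio $\zeta$ of any two eigenvalues satisfies $1-\zeta\in q\cO$. But if $\zeta$ has order $p^n>1$, then $(1-\zeta)^{(p-1)p^{n-1}}\cO=p\cO$, whence $1-\zeta\notin q\cO$. So all the eigenvalues are equal and $a(d)$ is a scalar, contrary to $t\neq0$.

\medskip\noindent\emph{Step 2: a commutator identity.} For any $c\in D$ we have
\begin{align*}
[a(c),d]-[a(d),c]=[c,d]+a([c,d])-[c-a(c),\,d-a(d)].
\end{align*}
By Lemma~\ref{lem:N}(iii), the first term on the right lies in $N^2$ and the second is zero. The third lies in $N^2$ because $c-a(c),d-a(d)\in N$. Since $[g,d]=({}^gd-d)g$ for $g\in T$, the left-hand side is $ty$, where
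\begin{align*}
y:=\sum_{g\in T\setminus\{1\}}\big(s_g(c)({}^gd-d)-s_g(d)({}^gc-c)\big)g.
\end{align*}
Step 1 and Lemma~\ref{lem:N}(ii) now give $y\in I^2+\pi B$. Taking the coefficient of $h$, we obtain
\begin{align*}
s_h(c)({}^hd-d)-({}^hc-c)\in\Delta^2+\pi\cO D.
\end{align*}
Consider the $kE$-module $V:=k\otimes_\ZZ D/\Phi(D)$, and let $v:\cO D\to V$ be the $\cO$-linear map sending $x\in D$ to $1\otimes x\Phi(D)$. It is $E$-equivariant and kills $\Delta^2+\pi\cO D$, so
\begin{align}\label{eq:key}
(h-1)v(c)=s_h(c)\,(h-1)v(d)\qquad\text{for all }c\in D.
\end{align}

\medskip\noindent\emph{Step 3: $h$ acts trivially on $D$.} Conjugation by $h$ permutes the lines $\cO g$, for $g\in T$, and fixes $h$. As $a({}^hd)=h\,a(d)\,h^{-1}$, it follows that $s_h({}^hd)=s_h(d)=1$. Putting $c={}^hd$ in (\ref{eq:key}) therefore yields $(h-1)^2v(d)=0$. Since $h$ has $p'$-order, it acts diagonalisably on $V$, and so $(h-1)v(d)=0$. Then (\ref{eq:key}) shows that $h$ acts trivially on $V$, and hence on $D/\Phi(D)$. By Burnside's theorem on $p'$-automorphisms~\cite[Theorem 5.1.4]{go}, $h$ centralises $D$. Thus $h\in Z$, which contradicts $h\in T\setminus\{1\}$.
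\end{proof}

\section{Weiss' criterion and linear sources}\label{sec:main}

The following criterion is due to Weiss~\cite[Theorem 2]{we} for the $p$-adic integers. For a version that covers our ring $\cO$, see~\cite[Theorem 1.2]{msz}.

\begin{thm}\label{thm:weiss}
Let $Q$ be a normal subgroup of a finite $p$-group $P$ and let $U$ be an $\cO P$-lattice. If $U$ is free over $\cO Q$ and the fixed points $U^Q$ form a permutation $\cO P$-module, then $U$ is a permutation $\cO P$-module.
\end{thm}

\begin{thm}\label{thm:main}
Suppose that $b$ has a normal defect group $D$. If $p=2$, suppose also that $C_2$ is not a direct factor of the abelianisation of $D$. Then $\Pic(b)=\cL(b)$.
\end{thm}

\begin{proof}
Let $i\in b^D$ be a source idempotent, so that $bi$ and $ib$ induce a Morita equivalence between $b$ and $ibi$. By~\cite[Theorem 6.14.1]{lin}, which refines~\cite[Theorem A]{ku}, the interior $D$-algebra $ibi$ is isomorphic to a twisted group algebra $\cO_\alpha(D\rtimes L)$, where $L$ is a $p'$-subgroup of $\Aut(D)$ and $\alpha$ is inflated from $H^2(L,k^\times)$. Realising $\alpha$ by a finite central $p'$-extension $E$ of $L$, we identify $ibi$ with an algebra $B$ as in Assumption~\ref{ass}(i). (By Hensel's lemma, $\cO$ contains all roots of unity of $p'$-order.) Our hypothesis on $D$ is exactly Assumption~\ref{ass}(ii).

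Let $W$ be an invertible $b$-$b$-bimodule. Then $M:=iWi$ is an invertible $B$-$B$-bimodule, and Proposition~\ref{prop:twist} provides a homomorphism $\theta:D\to\cO^\times$ with $(c-\theta(c))M\subseteq MI$ for all $c\in D$. Let $U$ be $M$ with the action of $D\times D$ given by
\begin{align*}
(c,d)\cdot m=\theta(c)^{-1}cmd^{-1},
\end{align*}
and put $Q:=1\times D$. As $M$ is a projective right $B$-module, $U$ is free over $\cO Q$. Hence $U^Q=M\widehat D$, where $\widehat D:=\sum_{d\in D}d$. Since
\begin{align*}
(c-\theta(c))M\widehat D\subseteq MI\widehat D=\{0\}\qquad\text{for all }c\in D,
\end{align*}
the group $D\times D$ acts trivially on $U^Q$. By Theorem~\ref{thm:weiss}, $U$ is a permutation module. Undoing the twist by $\theta$, we see that $M\downarrow_{D\times D}$ is a direct sum of modules induced from lattices of rank one.

Finally, $D\times D$ has $p'$-index in $G\times G$, so $M$ is a summand of $B\otimes_{\cO D}M\otimes_{\cO D}B$. Therefore $W\simeq bi\otimes_BM\otimes_Bib$ is a summand of $bi\otimes_{\cO D}M\otimes_{\cO D}ib$, and hence of
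\begin{align*}
\cO H\otimes_{\cO D}M\otimes_{\cO D}\cO H\simeq(M\downarrow_{D\times D})\uparrow^{H\times H}.
\end{align*}
Being indecomposable, $W$ is thus a summand of a module induced from a rank one lattice for a $p$-subgroup of $H\times H$. By the Mackey formula its sources have rank one, as required.
\end{proof}

\end{document}
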